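\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Fractional harmonic Schr\"odinger equations of any order]{Control sets and minimal control time for fractional harmonic and anharmonic Schr\"odinger equations of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $s>0$ and $a>0$, we determine the measurable subsets of the line from which the Schr\"odinger equation generated by $(-\partial_x^2+|x|^a)^s$ is exactly controllable, and we compute the minimal control time. For the harmonic oscillator, the control sets were known when $s\geq1$. When $\frac12\leq s<1$, they are the sets that are thick at the scale $|x|^{\max(s-1,4s-3)}$. When $s<\frac12$, they are the sets of full measure. We also determine, for all $s>0$, the radial control sets of the fractional harmonic Schr\"odinger equation in every dimension.
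\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the control system
\begin{equation}\label{system}
\partial_tf+iH^sf=u\,\un_\omega,\qquad f|_{t=0}=f_0\in L^2(\R^d),
\end{equation}
where $s>0$ and $\omega\subset\R^d$ is measurable. The operator $H$ is either $-\partial_x^2+|x|^a$ on $L^2(\R)$, with $a>0$, or the harmonic oscillator $-\Delta+|x|^2$ on $L^2(\R^d)$. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_\omega$ for the norm of $L^2(\omega)$.

\begin{definition}[Exact controllability and minimal time]
The system \eqref{system} is exactly controllable in time $T>0$ if every state in $L^2(\R^d)$ can be steered to every other one by a control $u\in L^2((0,T)\times\R^d)$. The infimum of such times is denoted by $T_*\in[0,+\infty]$. We call $\omega$ a control set if $T_*<+\infty$.
\end{definition}

By duality, exact controllability in time $T$ amounts to the observability inequality
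\begin{equation}\label{obs}
\exists C>0,\ \forall g\in L^2(\R^d),\qquad \|g\|^2\leq C\int_0^T\|e^{-itH^s}g\|_\omega^2\,dt.
\end{equation}
The integral over $(T-\eps,T)$ is at most $\eps\|g\|^2$. Hence \eqref{obs} is an open condition on $T$, as noted in \cite{Prouff}, and it holds exactly when $T>T_*$.

The result that we improve is the following.

\begin{theorem}[Martin and Pravda-Starov {\cite[Theorem~2.2]{MPS}}]\label{MPS}
Let $H=-\partial_x^2+x^2$ and $s\geq1$. Then $\omega\subset\R$ is a control set if and only if it is weakly thick, that is,
\begin{equation}\label{weak}
\liminf_{R\to+\infty}\frac{|\omega\cap[-R,R]|}{R}>0.
\end{equation}
For such a set and $s=1$, exact controllability holds in every time $T\geq\pi$.
\end{theorem}

Its proof uses Miller's Hautus test \cite{Miller}, which requires a uniform gap between eigenvalues. There is no such gap when $s<1$, and in that range \cite{MPS} shows only that \eqref{weak} is necessary.

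The other results on confining potentials of which we are aware concern $s=1$. Huang, Wang and Wang \cite{HWW} found the criterion \eqref{weak} independently for all even integers $a$, with $T_*=0$ when $a\geq4$. Ordinary thickness is the criterion when $a=1$, by Chen, Liu and Liu \cite{CLL}, and when $a<1$, by Y.~Wang \cite{Wang}. In these cases thick sets have $T_*=0$, as Su, Sun and Yuan \cite{SSY} had shown for bounded continuous potentials. For $1<a\leq2$, the criterion is thickness at the scale $|x|^{a-1}$, and for $1<a<2$ the time $T_*$ is known up to multiplicative constants \cite{Wang}. In any dimension, Prouff \cite{Prouff} gave a dynamical criterion for subquadratic potentials which is sharp up to an enlargement of $\omega$, and applied it to conical and radial sets. Radial sets for the free equation are treated by Wei and Xu \cite{WX}.

Here we solve the one-dimensional problem for all $a>0$, all $s>0$ and all measurable sets, including the exact value of $T_*$ (Theorem~\ref{main}). The answer has a simple interpretation. Near the energy $E=R^a$, a unit of time for $H^s$ corresponds to a time $\tau=sE^{s-1}$ for $H$. During that time, a wave packet at rest at $x=R$ falls by a distance of order $R^{a-1}\tau^2$, and it cannot remain narrower than $\sqrt\tau$. A control set must be thick at the larger of these two lengths. For the harmonic oscillator they coincide at $s=\frac23$, where the criterion changes.

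In dimension $d\geq2$, we characterize the radial control sets of the harmonic oscillator for all $s>0$ (Theorem~\ref{radial}). We do not settle the case of general non-radial sets when $s\geq\frac12$.

The proofs borrow several ideas. The Fourier transform in time is used as in \cite{BZ,Miller}, and low frequencies are handled by Haraux's argument \cite{Haraux}. The splitting of the line into allowed, turning and forbidden regions, the local estimate of Lemma~\ref{osc}, and the use of limiting equations at infinity appear for $s=1$ in \cite{CLL,Wang}. Propagating high-frequency limits along trajectories goes back, for Schr\"odinger control, to Lebeau \cite{Lebeau}. Lemma~\ref{bounded} is in the spirit of Kovrijkine \cite{Kov}. The obstruction for $s<\frac12$ is familiar from the fractional Laplacian \cite{Biccari,Macia}.

\section{Statements of the main results}

\subsection{The fractional harmonic Schr\"odinger equation on the line}

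We measure the gaps of a set by three numbers.

\begin{definition}
Let $\omega\subset\R$ be measurable and $\delta<1$. Let $I(x,L)$ be the interval with center $x$ and length $L|x|^\delta$. We set
\begin{align*}
L_\delta(\omega)&=\inf\Big\{L>0:\ \liminf_{|x|\to+\infty}\frac{|\omega\cap I(x,L)|}{|x|^\delta}>0\Big\},\\
\kappa(\omega)&=\sup\Big\{\kappa\in[0,1):\ \liminf_{R\to+\infty}\frac{|\omega\cap\pm[\kappa R,R]|}{R}>0\text{ for both signs}\Big\},\\
G(\omega)&=\sup\big\{|I|:\ I\text{ is an interval and }|\omega\cap I|=0\big\},
\end{align*}
with $\inf\emptyset=+\infty$ and $\sup\emptyset=0$. We say that $\omega$ is thick at the scale $|x|^\delta$ if $L_\delta(\omega)<+\infty$.
\end{definition}

\begin{theorem}\label{harmonic}
Let $H=-\partial_x^2+x^2$ and $s>0$. The measurable control sets and their minimal times are as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
\text{exponent}&\omega\text{ is a control set if and only if}&T_*\\ \hline
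0<s<\frac12&|\R\setminus\omega|=0&0\\
s=\frac12&\omega\text{ is thick at the scale }|x|^{-1/2}&G(\omega)\\
\frac12<s\leq\frac23&\omega\text{ is thick at the scale }|x|^{s-1}&0\\
\frac23<s<1&\omega\text{ is thick at the scale }|x|^{4s-3}&\frac1s\sqrt{2L_{4s-3}(\omega)}\\
s=1&\omega\text{ is weakly thick}&\arccos\kappa(\omega)\\
s>1&\omega\text{ is weakly thick}&0
\end{array}
\]
\end{theorem}

In particular, weak thickness is not sufficient for any $s<1$.

\begin{example}
For $\omega=\bigcup_{j\in\mathbb Z}[2j,2j+1]$, we get $T_*=+\infty$ if $s<\frac34$, $T_*=\frac{4\sqrt2}3$ if $s=\frac34$, and $T_*=0$ if $s>\frac34$.
\end{example}

\subsection{General power potentials}

Theorem~\ref{harmonic} is the case $a=2$ of our main result. Set
\begin{equation}\label{exponents}
s_1=\frac13+\frac2{3a},\qquad s_2=\frac12+\frac1a,\qquad
\delta=\begin{cases}\frac a2(s-1)&\text{if }s\leq s_1,\\ a(2s-1)-1&\text{if }s\geq s_1.\end{cases}
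\end{equation}
The exponent $\delta$ is the larger of these two expressions, and $\delta<1$ when $s<s_2$.

\begin{theorem}\label{main}
Let $a,s>0$, let $H=-\partial_x^2+|x|^a$, and let $\omega\subset\R$ be measurable.
\begin{itemize}
\item[$(i)$] If $s<\frac12$, then $\omega$ is a control set if and only if $|\R\setminus\omega|=0$.
\item[$(ii)$] If $\frac12\leq s<s_2$, then $\omega$ is a control set if and only if it is thick at the scale $|x|^\delta$. In that case $T_*=\max(T_0,T_\infty)$, where
\[
T_0=\begin{cases}G(\omega)&\text{if }s=\frac12,\\0&\text{if }s>\frac12,\end{cases}\qquad
T_\infty=\begin{cases}0&\text{if }s\leq s_1,\\ \frac2s\sqrt{L_\delta(\omega)/a}&\text{if }s>s_1.\end{cases}
\]
\item[$(iii)$] If $s\geq s_2$, then $\omega$ is a control set if and only if it is weakly thick. In that case $T_*=0$ if $s>s_2$, and
\[
T_*=\frac1s\int_{\kappa(\omega)}^1\frac{dy}{\sqrt{1-y^a}}\qquad\text{if }s=s_2.
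\]
\end{itemize}
\end{theorem}

For $s=1$, this recovers the criteria of \cite{HWW,CLL,Wang} quoted above, and it replaces the two-sided bound on $T_*$ in \cite{Wang} by an equality.

\subsection{Radial sets in higher dimensions}

When $d\geq2$, trajectories tangent to spheres impose a finer scale than on the line. Set
\[
\delta'=\frac{s-1}{3s-1}\ \text{ if }\tfrac12\leq s\leq\tfrac23,\qquad
\delta'=s-1\ \text{ if }\tfrac23\leq s\leq1,\qquad
\delta'=0\ \text{ if }s\geq1.
\]

\begin{theorem}\label{radial}
Let $d\geq2$ and $H=-\Delta+|x|^2$.
\begin{itemize}
\item[$(i)$] If $s<\frac12$, a measurable set $\omega$ is a control set if and only if $|\R^d\setminus\omega|=0$.
\item[$(ii)$] Let $s\geq\frac12$ and $\omega=\{x:|x|\in\omega_0\}$, where $\omega_0\subset\R$ is measurable and symmetric. Then $\omega$ is a control set if and only if $\omega_0$ is thick at the scale $|x|^{\delta'}$. In that case $T_*=0$ whenever $s>\frac12$.
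\end{itemize}
\end{theorem}

\section{Proof of Theorem~\ref{main}}

The estimates for ordinary differential equations used below are proved in the Appendix.

\subsection{Invisible sequences}

In this subsection, $H$ is either of the two operators of the introduction. It is positive with compact resolvent, and its eigenfunctions vanish only on null sets.

Given $E_n\to+\infty$ and $f_n\in L^2$, we always write
\[
\tau_n=sE_n^{s-1},\qquad P_n=\tau_n(H-E_n),\qquad w_n(t)=e^{-itP_n}f_n.
\]
By Taylor's formula,
\begin{equation}\label{taylor}
H^s-E_n^s-P_n=O(E_n^{-s/2})
\end{equation}
in operator norm on each of the spectral subspaces $\{|P_n|\leq E_n^{s/4}\}$ and $\{|H^s-E_n^s|\leq E_n^{s/4}\}$.

We call $(E_n,f_n)$ \emph{$T$-invisible} if $\|f_n\|=1$, $\sup_n\|P_nf_n\|<+\infty$ and $\int_0^T\|w_n(t)\|_\omega^2\,dt\to0$. Such a sequence is \emph{regular} if, for some $B>0$,
\begin{equation}\label{gevrey}
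\forall n,j\geq1,\qquad\|P_n^jf_n\|\leq Bj^{3j/2}.
\end{equation}
In that case $\un_\omega w_n$ is bounded in every $C^j([0,T];L^2)$ and tends to $0$ in $L^2(0,T;L^2)$. By interpolation,
\begin{equation}\label{vanish}
\forall j\geq0,\qquad\sup_{0\leq t\leq T}\|P_n^jw_n(t)\|_\omega\to0.
\end{equation}

\begin{proposition}\label{invisible}
Let $T>0$.
\begin{itemize}
\item[$(a)$] If a $T$-invisible sequence exists, then $T\leq T_*$.
\item[$(b)$] If $|\omega|>0$ and $T<T_*$, then a regular $T$-invisible sequence exists. If moreover $T_*=+\infty$, it can be chosen with $\|P_nf_n\|\to0$.
\item[$(c)$] If $\omega$ is a control set for some exponent $s'<s$, then $T_*=0$ for the exponent $s$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $A=H^s$.

$(a)$ The vector $f_n$ lies within $o(1)$ of the subspace $\{|P_n|\leq E_n^{s/4}\}$. By \eqref{taylor}, $e^{-it(A-E_n^s)}f_n-w_n(t)\to0$ uniformly on $[0,T]$, so \eqref{obs} fails.

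$(b)$ We first recall Haraux's argument. Assume that \eqref{obs} holds in time $T_1$ on a closed sum $X$ of eigenspaces of $A$. Let $g\in X$, and let $\psi$ belong to another eigenspace, with eigenvalue $\lambda$. For $v(t)=e^{-itA}(g+\psi)$ and $\eps>0$, we have
\[
v(t)-\frac1\eps\int_0^\eps e^{i\lambda\sigma}v(t+\sigma)\,d\sigma=e^{-itA}\zeta(A)g,\qquad
\zeta(\mu)=1-\frac1\eps\int_0^\eps e^{i(\lambda-\mu)\sigma}d\sigma.
\]
Since $|\zeta|$ is bounded below on the eigenvalues other than $\lambda$, the integral $\int_0^{T_1+\eps}\|v\|_\omega^2\,dt$ controls $\|g\|^2$. It then controls $\|\psi\|_\omega^2$, and hence $\|\psi\|^2$, because the eigenspace is finite dimensional. Finitely many eigenspaces can thus be added to $X$ at an arbitrarily small cost in time.

Fix $T<T'<T_*$. It follows that for each $n$ there is a unit vector $g_n$ in the range of $\un_{[n,+\infty)}(A)$ with $\int_0^{T'}\|e^{-itA}g_n\|_\omega^2\,dt\leq1/n$. Choose $\phi\in C_c^\infty(0,T'-T)$ of Gevrey order $4/3$, normalized so that $\Phi(\mu)=\int\phi(\sigma)e^{-i\sigma\mu}d\sigma$ has $L^2$ norm $1$. Then
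\[
B_0=\int e^{2|\mu|^{2/3}}|\Phi(\mu)|^2d\mu<+\infty.
\]
Put $g_{n,\lambda}=\Phi(A-\lambda)g_n=\int\phi(\sigma)e^{i\sigma\lambda}e^{-i\sigma A}g_n\,d\sigma$. The spectral theorem and Plancherel's formula give
\begin{gather*}
\int\|g_{n,\lambda}\|^2d\lambda=1,\qquad\int\|e^{|A-\lambda|^{2/3}}g_{n,\lambda}\|^2d\lambda=B_0,\\
\int\!\!\int_0^T\|e^{-itA}g_{n,\lambda}\|_\omega^2\,dt\,d\lambda\leq\frac1n.
\end{gather*}
By Markov's inequality for the probability measure $\|g_{n,\lambda}\|^2d\lambda$, there is $\lambda_n$ such that $v_n=g_{n,\lambda_n}/\|g_{n,\lambda_n}\|$ satisfies
\[
\|e^{|A-\lambda_n|^{2/3}}v_n\|^2\leq3B_0,\qquad\int_0^T\|e^{-itA}v_n\|_\omega^2\,dt\leq\frac3n.
\]
The first bound forces $\lambda_n\geq n-O(1)$. For large $n$, let $E_n=\lambda_n^{1/s}$, and let $f_n$ be the normalized projection of $v_n$ on $\{|A-\lambda_n|\leq\lambda_n^{1/4}\}$. Then $\|f_n-v_n\|\to0$. By \eqref{taylor}, the sequence $(E_n,f_n)$ is $T$-invisible and $\|e^{|P_n|^{2/3}}f_n\|$ is bounded. This gives \eqref{gevrey}, since $\mu^je^{-\mu^{2/3}}\leq j^{3j/2}$ for $\mu\geq0$.

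If $T_*=+\infty$, we construct the $n$-th term with $T+n(T'-T)$ and $n^{-1/2}\phi(\cdot/n)$ in place of $T'$ and $\phi$. We then get $\|e^{|n(A-\lambda_n)|^{2/3}}v_n\|^2\leq3B_0$, whence $\|P_nf_n\|\to0$.

$(c)$ If $T_*>0$ for the exponent $s$, take a sequence given by $(b)$. The operators attached to $s'$ are $P_n'=\frac{s'}sE_n^{s'-s}P_n$, so $\|P_n'f_n\|\to0$. Also $\|f_n\|_\omega\to0$ by \eqref{vanish}. For the exponent $s'$, the sequence is therefore $T$-invisible for every $T$. This contradicts $(a)$.
\end{proof}

\subsection{The classical limit}

For the rest of this section, $H=-\partial_x^2+|x|^a$ and $R_n=E_n^{1/a}$. A change of variables $x=x_n+r_ny$, implemented unitarily, gives
\[
P_n=-h_n\partial_y^2+h_n^{-1}W_n(y),\qquad h_n=\frac{\tau_n}{r_n^2},\qquad W_n(y)=h_n\tau_n\big(|x_n+r_ny|^a-E_n\big).
\]
We keep the notation $f_n,w_n$, and write $\omega_n$ for the set $\omega$ in the variable $y$. We use three scalings:
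\[
\begin{array}{llll}
\text{(O)}&s=\frac12,&x=y,&W(y)=-\frac14,\\[2pt]
\text{(T)}&s_1<s<s_2,&x=\pm(R_n+R_n^\delta y),&W(y)=as^2y,\\[2pt]
\text{(C)}&s=s_2,&x=R_ny,&W(y)=s^2(|y|^a-1).
\end{array}
\]
In each case $h_n\to0$, $W_n\to W$ locally uniformly, and $W_n'\to W'$ in $L^1_{\rm loc}$. The convergence is locally $C^\infty$, except at $y=0$ in (O) and (C). The zeros of $W$ are simple.

Let $k=\sqrt{-W}$ on the interval $\Omega=\{W<0\}$, and let $\Gamma=\{(y,\eta):\eta^2+W(y)=0\}$. Points of $\Gamma$ move according to $\dot y=2\eta$. At a zero of $W$, they pass without delay from one branch $\eta=\pm k$ to the other. This flow preserves the measure $d\sigma=|dy|/(2k)$. We denote by $y_z(t)$ the position at time $t$ of the point starting from $z\in\Gamma$.

\begin{proposition}\label{classical}
In one of these scalings, assume that $f_n$, $P_nf_n$ and $P_n^2f_n$ are bounded in $L^2$. Then $w_n$ is bounded in $L^\infty(\R\times K)$ for every compact $K\subset\Omega$. Moreover, there is a continuous function $m\geq0$ on $\Gamma$ such that, along a subsequence,
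\begin{equation}\label{limit}
\forall t\in\R,\ \forall\varphi\in C_c(\R),\qquad\int\varphi\,|w_n(t)|^2dy\to\int_\Gamma\varphi(y_z(t))\,m(z)\,d\sigma(z).
\end{equation}
\end{proposition}

\begin{proof}
For a fixed bounded Lipschitz function $\chi$, the identity \eqref{energy} gives, uniformly in $t$,
\begin{equation}\label{energyh}
\int\big(h_n^2|(\chi w_n)'|^2+W_n|\chi w_n|^2\big)dy=O(h_n).
\end{equation}
Hence $h_nw_n'$ is bounded in $L^2_{\rm loc}(\R)$, and both $w_n$ and $h_nw_n'$ tend to $0$ in $L^2_{\rm loc}(\{W>0\})$.

\emph{The allowed region.} On compact subintervals of $\Omega$, for large $n$, put $k_n=\sqrt{-W_n}$. Let $S_n$ be the primitive of $k_n$ vanishing at a fixed point of $\Omega$, and set
\[
\beta_n^\pm=e^{\mp iS_n/h_n}\big(k_n^{1/2}w_n\mp ih_nk_n^{-1/2}w_n'\big).
\]
Direct computation gives
\begin{gather}
w_n=\frac{e^{iS_n/h_n}\beta_n^++e^{-iS_n/h_n}\beta_n^-}{2\sqrt{k_n}},\label{decomp}\\
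\partial_y\beta_n^\pm=\frac{k_n'}{2k_n}e^{\mp2iS_n/h_n}\beta_n^\mp\pm ik_n^{-1/2}e^{\mp iS_n/h_n}P_nw_n.\label{ode}
\end{gather}
The functions $\beta_n^\pm(t,\cdot)$ are bounded in $L^2_{\rm loc}(\Omega)$. By \eqref{ode} and Gronwall's lemma, they are locally bounded and equicontinuous in $y$, uniformly in $t$. This proves the first assertion. The same argument, applied to $P_nw_n$, bounds $\partial_t\beta_n^\pm$. Along a subsequence, $\beta_n^\pm$ thus converges locally uniformly on $\R\times\Omega$ to some $\beta^\pm$.

Since $P_nw_n=i\partial_tw_n$, equation \eqref{ode} can be written as
\[
\partial_y\beta_n^\pm\pm\frac1{2k_n}\partial_t\beta_n^\pm=\frac{e^{\mp2iS_n/h_n}}{2k_n}\big(k_n'\beta_n^\mp\mp\partial_t\beta_n^\mp\big).
\]
An integration by parts shows that $e^{\mp2iS_n/h_n}\to0$ weakly-$*$ on compact subsets of $\Omega$. The right-hand side therefore tends to $0$ as a distribution. So $\beta^\pm$ is a function of $t\mp\int dy/(2k)$. In particular it is bounded, and it extends continuously to the zeros of $W$, where $1/k$ is integrable. By \eqref{decomp}, for every $t$,
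\begin{equation}\label{density}
|w_n(t)|^2\rightharpoonup\frac{|\beta^+(t)|^2+|\beta^-(t)|^2}{4k}\qquad\text{on }\Omega.
\end{equation}

\emph{The turning points.} Put $e_n=h_n^2|w_n'|^2-W_n|w_n|^2$ and $j_n=2h_n\im(\overline{w_n}w_n')$. Both tend to $0$ in $L^1_{\rm loc}(\{W>0\})$, and on $\Omega$ we have
\[
e_n=\tfrac12k_n\big(|\beta_n^+|^2+|\beta_n^-|^2\big),\qquad j_n=\tfrac12\big(|\beta_n^+|^2-|\beta_n^-|^2\big).
\]
Let $W(y_0)=0$. Let $\chi_\eps$ equal $1$ for $|y-y_0|\leq\eps$, vanish for $|y-y_0|\geq2\eps$, and be affine in between. By \eqref{energyh}, the upper limit of the $L^2$ norm of $h_nw_n'$ on the support of $\chi_\eps$ is $O(\sqrt\eps)$. The identity \eqref{virial} gives
\[
\int\chi_\eps W_n'|w_n|^2dy=\int\chi_\eps'e_n\,dy-2\re\int\chi_\eps h_n\overline{w_n'}\,P_nw_n\,dy.
\]
Since $W'(y_0)\neq0$ and $k=O(\sqrt\eps)$ on that support, we obtain, locally uniformly in $t$,
\begin{equation}\label{noatom}
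\limsup_{n\to+\infty}\int\chi_\eps|w_n(t)|^2dy\leq C\sqrt\eps.
\end{equation}
Now test the conservation law $\partial_t|w_n|^2+\partial_yj_n=0$ against $\theta(t)\chi_\eps(y)$, with $\theta\in C_c^\infty(\R)$. Letting $n\to+\infty$ and then $\eps\to0$ yields $|\beta^+(t,y_0)|=|\beta^-(t,y_0)|$ for all $t$.

The function equal to $\frac12|\beta^\pm(t,y)|^2$ on the branch $\eta=\pm k$ is therefore continuous on $\Gamma$, and it is transported by the flow. Let $m$ be its value at $t=0$. Then \eqref{limit} follows from \eqref{density} and \eqref{noatom}.
\end{proof}

We call the interval $y_z([0,T])$ an \emph{arc of duration $T$}. It is \emph{empty} if $|\omega_n\cap y_z([0,T])|\to0$ along a subsequence.

\begin{corollary}\label{arcs}
Consider one of the scalings {\rm(O), (T), (C)}.
\begin{itemize}
\item[$(a)$] If a regular $T$-invisible sequence does not tend to $0$ in $L^2_{\rm loc}(\R_y)$, then there is an empty arc of duration $T$.
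\item[$(b)$] If there is an empty arc of duration $T$ for some sequence $E_n\to+\infty$, then $T\leq T_*$.
\end{itemize}
\end{corollary}

\begin{proof}
$(a)$ Along a subsequence, \eqref{limit} holds with $m\not\equiv0$, and $\un_{\omega_n}$ converges weakly-$*$ to some $\vartheta$. Choose $z$ with $m(z)>0$, and suppose that the arc $y_z([0,T])$ is not empty. Then $\vartheta$ has a Lebesgue point $y_1=y_z(t_1)\in\Omega$, with $t_1\in[0,T]$ and $\vartheta(y_1)=2\gamma>0$.

Let $I=[y_1-\eps,y_1+\eps]$ with $\eps$ small. For large $n$ we have $|\omega_n\cap I|\geq\gamma|I|$. Lemma~\ref{osc}, applied to $Q=h_n^{-1}P_n$, gives
\[
\|w_n(t_1)\|_I\leq C\|w_n(t_1)\|_{\omega_n}+C\eps\|P_nf_n\|,
\]
with $C$ independent of $\eps$ and $n$. By \eqref{vanish}, $\limsup\|w_n(t_1)\|_I^2\leq C\eps^2$. But \eqref{limit} and the continuity of $m$ give $\liminf\|w_n(t_1)\|_I^2\geq c\eps$. This is a contradiction for small $\eps$.

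$(b)$ Let $y_z([0,T])$ be empty, pass to the corresponding subsequence, and let $T'<T$. Among the points reached from $z$ at times in $(0,T-T')$, choose a piece of one branch $\eta=\pm k$ lying over an open interval $U\Subset\Omega\setminus\{0\}$. Take $b\in C_c^\infty(U)$ with $\|b\|=1$, and put $f_n=be^{\pm iS_n/h_n}$. Since
\[
P_nf_n=(\mp2ik_nb'\mp ik_n'b-h_nb'')e^{\pm iS_n/h_n},
\]
both $P_nf_n$ and $P_n^2f_n$ are bounded. At $t=0$ we have $\beta^\pm=2\sqrt k\,b$ and $\beta^\mp=0$. So $m\,d\sigma$ is a probability measure carried by the chosen piece.

For $t\in[0,T']$, the limit in \eqref{limit} is thus a probability measure without atoms, carried by the empty arc. Given $\eps>0$, there is a compact subset $K$ of $\Omega\cap y_z([0,T])$ such that, for large $n$, $\|w_n(t)\|_K^2\geq1-\eps$. Then
\begin{equation}\label{smallmass}
\|w_n(t)\|_{\omega_n}^2\leq\eps+\|w_n\|_{L^\infty(\R\times K)}^2|\omega_n\cap K|=\eps+o(1).
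\end{equation}
By dominated convergence the sequence is $T'$-invisible, so $T'\leq T_*$.
\end{proof}

\subsection{The case $s<\frac12$}\label{small}

A set of full measure clearly has $T_*=0$. Suppose that $|\R\setminus\omega|>0$. By density, there are $b_n\in C_c^\infty(\R)$ with $\|b_n\|=1$ and $\|b_n\|_\omega\to0$. For fixed $n$,
\[
E^{s-1}\big\|(H-E)\big(b_ne^{i\sqrt Ex}\big)\big\|=O(E^{s-1/2})\qquad\text{as }E\to+\infty.
\]
If $E_n$ grows fast enough, then $f_n=b_ne^{i\sqrt{E_n}x}$ satisfies $\|P_nf_n\|\to0$. This sequence is $T$-invisible for every $T$, which proves $(i)$.

\subsection{The case $\frac12\leq s<s_2$: lower bounds on $T_*$}

In the scaling (O), the arcs of duration $T$ are the intervals of length $T$. Corollary~\ref{arcs}$(b)$ gives $T_*\geq T_0$.

Let $s>s_1$ and $0<L<L_\delta(\omega)$. There are points $x_n$ of constant sign with $|x_n|\to+\infty$ and $|\omega\cap I(x_n,L)|=o(|x_n|^\delta)$. We use the scaling (T) with $R_n=|x_n|+\frac L2|x_n|^\delta$. As $\delta<1$, the interval $I(x_n,L)$ converges to $[-L,0]$ in the variable $y$. The trajectories are $y(t)=-as^2(t-t_0)^2$, so $[-L,0]$ is an empty arc of duration $\frac2s\sqrt{L/a}$. Hence $T_*\geq T_\infty$. In particular $T_*=+\infty$ if $L_\delta(\omega)=+\infty$.

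Let $s\leq s_1$ and $L_\delta(\omega)=+\infty$. Choose $|x_n|\to+\infty$ with $|\omega\cap I(x_n,n)|\leq|x_n|^\delta/n$. Put $R_n=|x_n|$ and $x=\pm(R_n+R_n^\delta y)$, with the sign of $x_n$. Then $P_n=-s\partial_y^2+U_n$, where
\[
U_n(y)=asR_n^{3\delta+a-1}\,y\,(1+o(1))
\]
locally uniformly. Since $3\delta+a-1=\frac{3a}2(s-s_1)\leq0$, Lemma~\ref{strong} provides a sequence that is $T$-invisible for every $T$. Hence $T_*=+\infty$.

\subsection{The case $\frac12\leq s<s_2$: upper bound on $T_*$}

Assume that $L_\delta(\omega)<L<+\infty$ and $0<T<T_*$. Take a regular $T$-invisible sequence. We must prove that $T\leq\max(T_0,T_\infty)$.

Let $X_0$ be large and $X_{j+1}=X_j+2LX_j^\delta$. The points $\pm X_j$ cut $\R$ into intervals $I$, which we call cells. For some $\gamma>0$, every cell satisfies
\[
|\omega\cap I|\geq\gamma|I|,\qquad|I|\asymp(1+|x|)^\delta\quad\text{for }x\in I.
\]
We drop the index $n$ and put
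\[
\rho=R^\delta,\qquad F=R^{a-1},\qquad D=\frac{\rho^2}{F\tau^2}.
\]
By \eqref{exponents}, $\rho\asymp\max(\sqrt\tau,F\tau^2)$. If $s\geq s_1$, then $D\asymp\rho$. If $s\leq s_1$, then $\rho^2\asymp\tau$ and $D\asymp R^{1-as}$. In both cases $\sqrt\tau\lesssim\rho\lesssim D=o(R)$.

\emph{Step 1: localization.} Let $Z_M=\{x:\big||x|-R\big|\leq MD\}$. Put $Z_M'=Z_M$ if $s>\frac12$, and $Z_M'=Z_M\cup[-M,M]$ if $s=\frac12$. We claim that
\begin{equation}\label{local}
\lim_{M\to+\infty}\limsup_{n\to+\infty}\|f_n\|_{\R\setminus Z_M'}=0.
\end{equation}
Fix a large $M$, and let $n$ be large depending on $M$.

Let $\chi$ vanish for $|x|\leq R+MD/2$, equal $1$ for $|x|\geq R+MD$, and be affine in between. On its support,
\[
\tau(|x|^a-E)\geq cM\tau FD=cM\rho^2/\tau\geq c'M,\qquad\tau|\chi'|^2\leq C.
\]
The identity \eqref{energy} gives $\|\chi f_n\|^2\leq C/M$.

For $|x|\leq R$ we have $E-|x|^a\asymp F(R-|x|)$. Consider a cell $I$ meeting $\{R/2\leq|x|\leq R-MD\}$. On it, the variation of $|x|^a$ is at most $CF\rho$, while $E-|x|^a\geq cMFD$. Lemma~\ref{osc} applies with $k^2\geq cMFD$. Since $\rho=\tau\sqrt{FD}$, it gives
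\[
\|f_n\|_I\leq C\|f_n\|_{\omega\cap I}+CM^{-1/2}\|P_nf_n\|_I.
\]
On a cell $I\subset[-R/2,R/2]$, the variation of $|x|^a$ is $o(E)$. The same lemma applies with $k^2\asymp E$ and gives
\[
\|f_n\|_I\leq C\|f_n\|_{\omega\cap I}+C|I|R^{-a(s-1/2)}\|P_nf_n\|_I.
\]
If $s>\frac12$, the last coefficient tends to $0$ uniformly in $I$, because $\max(\delta,0)<a(s-\frac12)$ when $\frac12<s<s_2$. If $s=\frac12$, then $\delta<0$, and the coefficient is at most $CM^\delta$ unless $I\subset[-M,M]$. Summing the squares and using \eqref{vanish}, we obtain \eqref{local}.

\emph{Step 2: the turning region when $s\leq s_1$.} On a cell $I$ meeting $Z_M$, we have $|I|^2\asymp\tau$ and $|I|^2\big||x|^a-E\big|\leq CM$. We apply Lemma~\ref{bounded} on these cells and sum the squares. By \eqref{vanish} and \eqref{gevrey}, for all large $N$,
\[
\limsup_{n\to+\infty}\|f_n\|_{Z_M}\leq C_M^NN^{-2N}BN^{3N/2}.
\]
Letting $N\to+\infty$ shows that $\|f_n\|_{Z_M}\to0$ for every $M$.

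\emph{Step 3: conclusion.} Since $\|f_n\|=1$, the first two steps leave only two possibilities.

The first is that $s=\frac12$ and $f_n$ does not tend to $0$ in $L^2_{\rm loc}$ in the scaling (O). Corollary~\ref{arcs}$(a)$ then gives $T\leq G(\omega)$.

The second is that $s>s_1$ and $f_n$ does not tend to $0$ in $L^2_{\rm loc}$ in the scaling (T), for one of the two signs. There is then an empty arc of duration $T$. Every such arc has length at least $as^2T^2/4$. Returning to the variable $x$, we get $L_\delta(\omega)\geq as^2T^2/4$, that is, $T\leq T_\infty$. This proves $(ii)$.

\subsection{The case $s\geq s_2$}

In the scaling (C), formula \eqref{energyh} shows that
\begin{equation}\label{tight}
\|f_n\|_{\{|y|\geq2\}}\to0
\end{equation}
whenever $f_n$ and $P_nf_n$ are bounded.

Suppose that $\omega$ is not weakly thick, so that $|\omega\cap[-r_n,r_n]|=o(r_n)$ for some $r_n\to+\infty$. By Weyl's law, the $j$-th eigenvalue of $H$ is of order $j^{2a/(a+2)}$. We can thus choose eigenvalues $E_n$ with $cr_n\leq R_n\leq r_n$. Let $f_n$ be normalized eigenfunctions, and use the scaling (C), with the exponent $s_2$. Then $|\omega_n\cap[-1,1]|\to0$. By Proposition~\ref{classical} and \eqref{tight}, a subsequence of $|f_n|^2$ converges to a probability measure on $[-1,1]$ without atoms. As in \eqref{smallmass}, $\|f_n\|_{\omega_n}\to0$. So \eqref{obs} fails for all $s$ and $T$.

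Suppose now that $\omega$ is weakly thick and $s=s_2$. For $0\leq\kappa<1$, the number
\[
\Theta(\kappa)=\frac1s\int_\kappa^1\frac{dy}{\sqrt{1-y^a}}
\]
is the duration of the arc that runs from $\kappa$ to $1$ and back. If $\kappa(\omega)<\kappa<1$, this arc or its mirror image is empty for some $R_n\to+\infty$. Hence $T_*\geq\Theta(\kappa(\omega))$.

Conversely, let $0<T<T_*$. By Proposition~\ref{invisible}$(b)$, \eqref{tight} and Corollary~\ref{arcs}$(a)$, there is an empty arc $[y_1,y_2]$ of duration $T$. By weak thickness, $0$ is not an interior point of it. By symmetry we may assume that $0\leq y_1<y_2\leq1$. Emptiness gives $\kappa(\omega)\leq y_1/y_2$. If $y_2=1$, then $T\leq\Theta(y_1)$. If $y_2<1$, the motion along the arc is monotone, and
\[
T=\frac{y_2}{2s}\int_{y_1/y_2}^1\frac{dy}{\sqrt{1-y_2^ay^a}}\leq\Theta(y_1/y_2).
\]
In both cases $T\leq\Theta(\kappa(\omega))$. This proves $(iii)$ for $s=s_2$. The case $s>s_2$ follows from Proposition~\ref{invisible}$(c)$. The proof of Theorem~\ref{main} is complete.

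\section{Proof of Theorem~\ref{radial}}

The argument of Section~\ref{small}, with $e^{i\sqrt Ex_1}$, proves $(i)$.

We next reduce $(ii)$ to the case $s\leq1$. A control set for any $s$ satisfies $\|\psi\|\leq C\|\psi\|_\omega$ for all eigenfunctions $\psi$. The eigenvalues of $H$ lie in $d+2\mathbb Z$, so Parseval's formula on $(0,\pi)$ shows that $\omega$ is a control set for $s=1$. By Proposition~\ref{invisible}$(c)$, the case $s>1$ therefore follows from the case $s=1$.

From now on $\frac12\leq s\leq1$. We have
\[
\delta'=\frac p2(s-1),\qquad\text{where }p=\max\Big(2,\frac2{3s-1}\Big).
\]
Write $f=\sum_Yr^{-(d-1)/2}g_Y(r)Y$ in an orthonormal basis of spherical harmonics. This sum is also orthogonal in $L^2(\omega)$. If $Y$ has degree $j$, then $H-E$ acts on $g_Y$ as $Q=-\partial_r^2+q$, where
\[
q(r)=r^2+\frac\nu{r^2}-E,\qquad\nu=\Big(j+\frac{d-2}2\Big)^2-\frac14.
\]
Our estimates are uniform in $\nu$ thanks to the identities
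\begin{equation}\label{qid}
q'=4r-\frac{2(q+E)}r,\qquad q''=8-\frac{3q'}r.
\end{equation}

\subsection{Necessity}

Suppose that $L_{\delta'}(\omega_0)=+\infty$. Choose $r_n\to+\infty$ such that $\omega_0$ has measure at most $r_n^{\delta'}/n$ in $\{|r-r_n|\leq nr_n^{\delta'}\}$. Choose a degree with $\sqrt{\nu_n}=r_n^{1+p/2}+O(1)$, and put $E_n=r_n^2+\nu_nr_n^{-2}$. Then $E_n\asymp r_n^p$ and $\sqrt{\tau_n}\asymp r_n^{\delta'}$.

On one spherical harmonic of this degree, the change of variables $r=r_n+\sqrt{\tau_n}\,y$ gives $P_n=-\partial_y^2+U_n$, with
\[
U_n(0)=0,\qquad U_n'(0)=\tau_n^{3/2}q'(r_n),\qquad U_n''=8\tau_n^2-\frac{3\sqrt{\tau_n}}rU_n'.
\]
If $s\geq\frac23$, then $q'(r_n)=O(1/r_n)$. So $U_n$ converges locally uniformly to $0$ when $s<1$, and to $4y^2$ when $s=1$. If $s<\frac23$, then $E_n\sim r_n^p$ and $q'(r_n)\sim-2E_n/r_n$, so $U_n\to-2s^{3/2}y$. In all cases, Lemma~\ref{strong} and Proposition~\ref{invisible}$(a)$ give $T_*=+\infty$.

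\subsection{Sufficiency}

Let $L_{\delta'}(\omega_0)<L<+\infty$. Suppose, for a contradiction, that $s>\frac12$ and $T_*>0$, or that $s=\frac12$ and $T_*=+\infty$. Proposition~\ref{invisible}$(b)$ gives a regular invisible sequence, with $\|P_nf_n\|\to0$ if $s=\frac12$.

Fix a large $X$. Cover $[X,+\infty)$ by intervals $I=[r_0-\ell,r_0+\ell]$, with $r_0\geq X$ and $\ell=Lr_0^{\delta'}\leq L$, such that the intervals $I^*=[r_0-10\ell,r_0+10\ell]$ have bounded overlap. For some $\gamma>0$, the set $\omega_0$ has density at least $\gamma$ in every subinterval of $I^*$ of length at least $2\ell$.

Fix one such interval and one component $g$ of $f_n$. Put $k^2=\sup_{I^*}|q|$ and $\Lambda=k\ell$. On $I^*$ we have $|q'|\leq C(k^2/\ell+\ell\sup|q''|)$. As $X$ is large, the second identity in \eqref{qid} then gives
\begin{equation}\label{qbounds}
|q'|\leq C(k^2/\ell+\ell),\qquad\ell^2|q''|\leq Ck^2(\Lambda^{-2}+X^{-1}).
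\end{equation}
The first identity in \eqref{qid} now yields
\[
E_n\leq C(r_0^2+r_0\ell^{-3}\Lambda^2)\leq Cr_0^p(1+\Lambda)^2,
\]
because $2\leq p$ and $1-3\delta'\leq p$. Consequently
\begin{equation}\label{ratio}
\ell^2/\tau_n\asymp(E_n/r_0^p)^{1-s}\leq C(1+\Lambda)^{2-2s}.
\end{equation}

Let $M$ be large. If $\Lambda\leq M$, we apply Lemma~\ref{bounded} to $g$ on $I$, noting that $\ell^2\leq C_M\tau_n$ by \eqref{ratio}. If $\Lambda>M$, then \eqref{qbounds} allows us to apply Lemma~\ref{turning}, and \eqref{ratio} gives $\ell/(k\tau_n)\leq CM^{1-2s}$. We sum over all intervals and all spherical harmonics. By \eqref{gevrey} and \eqref{vanish}, for $0<\eps\leq1$ and large $N$,
\[
\limsup_{n\to+\infty}\|f_n\|_{\{|x|\geq X\}}^2\leq C_M^NN^{-N}+\frac C\eps M^{2-4s}\limsup_{n\to+\infty}\|P_nf_n\|^2+C(\eps+M^{-2}).
\]
Let $N\to+\infty$, then $M\to+\infty$, and then $\eps\to0$. We conclude that $\|f_n\|_{\{|x|\geq X\}}\to0$.

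It remains to treat the ball. Let $\chi\in C_c^\infty(\R^d)$ equal $1$ for $|x|\leq X+1$, and put $v_n=\chi f_n$. We have
\[
\|(H-E_n)f_n\|=\tau_n^{-1}\|P_nf_n\|=o(\sqrt{E_n}).
\]
The $d$-dimensional form of \eqref{energy}, with a cutoff supported in $\{|x|\geq X\}$, shows that the $L^2$ norm of $\nabla f_n$ on the support of $\nabla\chi$ is $o(\sqrt{E_n})$. Hence $u_n=(\Delta+E_n)v_n$ satisfies $\|u_n\|=o(\sqrt{E_n})$. Integration by parts gives
\[
\|\nabla v_n\|^2=-\re\big\langle u_n,x\cdot\nabla v_n+\tfrac d2v_n\big\rangle,\qquad
E_n\|v_n\|^2=\|\nabla v_n\|^2+\langle u_n,v_n\rangle.
\]
With Poincar\'e's inequality, the first identity gives $\|v_n\|+\|\nabla v_n\|\leq C\|u_n\|$. The second then gives $E_n\|v_n\|^2\leq C\|u_n\|^2=o(E_n)$. Thus $\|f_n\|\to0$, a contradiction. This proves Theorem~\ref{radial}.

\section{Appendix}

\subsection{Local estimates}

Let $Q=-\partial_x^2+q$, with $q$ real and locally absolutely continuous. We use two standard identities:
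\begin{gather}
\int\big(|(\chi f)'|^2+q|\chi f|^2\big)dx=\re\int\chi^2\overline f\,Qf\,dx+\int|\chi'f|^2dx,\label{energy}\\
\big(|f'|^2-q|f|^2\big)'=-q'|f|^2-2\re\big(\overline{f'}\,Qf\big).\label{virial}
\end{gather}
Here $f\in H^2_{\rm loc}$, and $\chi$ is real, Lipschitz and compactly supported. When $Q=H-E$ and $f$ is in the domain of $H$, any bounded real Lipschitz function $\chi$ is allowed.

In the next two lemmas, $I$ is an interval of length $\ell$ with $|\omega\cap I|\geq\gamma\ell$.

\begin{lemma}\label{osc}
If $k^2\leq-q\leq Kk^2$ on $I$ and $\int_I|q'|\leq Kk^2$ for some $k>0$, then
\[
\|f\|_I\leq C(\gamma,K)\Big(\|f\|_{\omega\cap I}+\frac\ell k\|Qf\|_I\Big).
\]
\end{lemma}

\begin{proof}
Let $v\neq0$ be a real solution of $Qv=0$. The function $e=v'^2-qv^2$ satisfies $|e'|\leq k^{-2}|q'|e$, so it varies by a bounded factor on $I$. Write $kv=\varrho\sin\theta$ and $v'=\varrho\cos\theta$. Then $\varrho^2\asymp e$, and
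\[
\theta'=k\cos^2\theta-k^{-1}q\sin^2\theta\in[k,Kk].
\]
On any bounded interval $J$, the set where $|\sin|\leq\eps\sup_J|\sin|$ has measure at most $C\eps|J|$. Hence $|v|\geq c\sup_I|v|$ outside a subset of $I$ of measure at most $\gamma\ell/2$. This gives $\|v\|_I\leq C\|v\|_{\omega\cap I}$. The same bound holds for complex solutions, by taking real and imaginary parts.

The bound on $e$ also shows that the solution with data $(0,1)$ at any point of $I$ is $O(1/k)$. By variation of constants, $f$ differs from a solution $v$ by at most $C\ell k^{-1}\|Qf\|_I$ in $L^2(I)$. The lemma follows.
\end{proof}

\begin{lemma}\label{bounded}
If $\ell^2|q|\leq M$ on $I$, there are $C$ and $N_0$, depending only on $\gamma$ and $M$, such that for $N\geq N_0$,
\[
\|f\|_I\leq C^N\Big(\sum_{j=0}^{N-1}\|(\ell^2Q)^jf\|_{\omega\cap I}+N^{-2N}\|(\ell^2Q)^Nf\|_I\Big).
\]
\end{lemma}

\begin{proof}
By scaling, we may take $\ell=1$. Put $f_j=Q^jf$, and let $\mathcal O$ be the sum in the statement. Choose a subinterval $J$ of length $1/N$ in which $\omega$ has density at least $\gamma$, and a point $x_0\in J$. Comparing a function $g$ with its affine Taylor polynomial at $x_0$, we get
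\begin{gather*}
\|g\|_J\leq C\big(\|g\|_{\omega\cap J}+N^{-2}\|g''\|_J\big),\\
|g(x_0)|+|g'(x_0)|\leq CN^{3/2}\big(\|g\|_J+N^{-2}\|g''\|_J\big).
\end{gather*}
For $N\geq N_0$, we may replace $g''$ by $Qg$ in both bounds. Iterating the first one and inserting the result in the second gives, for $j<N$,
\[
d_j:=|f_j(x_0)|+|f_j'(x_0)|\leq C^N\big(\mathcal O+N^{2j-2N}\|f_N\|_I\big).
\]
On $I$ we have $f_j=v_j+\mathcal Kf_{j+1}$, where $Qv_j=0$ and $\|v_j\|_I\leq Cd_j$. Here $\mathcal K$ is a Volterra operator based at $x_0$, whose kernel is bounded by $C|x-y|$. Thus $\|\mathcal K^j\|\leq C^j/(2j)!$. The lemma follows from
\[
f=\sum_{j<N}\mathcal K^jv_j+\mathcal K^Nf_N\qquad\text{and}\qquad\sum_{j\leq N}\frac{N^{2j}}{(2j)!}\leq e^N.\qedhere
\]
\end{proof}

\begin{lemma}\label{turning}
There is an absolute constant $\eps_0>0$ with the following property. Let $I\subset I^*$ be concentric intervals of lengths $2\ell$ and $20\ell$. Assume that $\omega$ has density at least $\gamma$ in every subinterval of $I^*$ of length at least $2\ell$. Let $k^2=\sup_{I^*}|q|$, and assume that $k\ell\geq1$ and that $\ell^2|q''|\leq\eps_0k^2$ on $I^*$. Then, for $0<\eps\leq1$,
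\[
\|f\|_I^2\leq C(\gamma)\Big(\|f\|_{\omega\cap I^*}^2+\frac{\ell^2}{\eps k^2}\|Qf\|_{I^*}^2+\big(\eps+(k\ell)^{-2}\big)\|f\|_{I^*}^2\Big).
\]
\end{lemma}

\begin{proof}
By scaling, we may take $I=[-1,1]$ and $I^*=[-10,10]$. Let $\mathcal R$ be the expression in parentheses. It dominates $k^{-1}\|Qf\|_{I^*}\|f\|_{I^*}$.

Suppose that $|q|\geq ck^2$ on an interval $J\subset I^*$ of length at least $4$. Let $J'$ be $J$ shortened by $1$ at each end. Then $\|f\|_{J'}^2\leq C\mathcal R$. This follows from Lemma~\ref{osc} if $q<0$ on $J$, and from \eqref{energy} if $q>0$.

The function $q/k^2$ is within $O(\eps_0)$, in $C^1(I^*)$, of an affine function of sup norm $1$. If this affine function has no zero in $[-3,3]$, we conclude by taking $J=[-2,2]$.

Otherwise $|q'|\geq ck^2$ on $I^*$, and we may take $J=\pm[4,10]$. Thus $\|f\|_{\{5\leq|x|\leq9\}}^2\leq C\mathcal R$. Two further uses of \eqref{energy} give
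\[
\|f'\|_{\{6\leq|x|\leq8\}}^2\leq Ck^2\mathcal R,\qquad\|f'\|_{[-8,8]}\leq C\big(k\|f\|_{I^*}+k^{-1}\|Qf\|_{I^*}\big).
\]
Integrate \eqref{virial} against a nonnegative cutoff equal to $1$ on $[-6,6]$ and supported in $[-8,8]$. We obtain
\[
ck^2\|f\|_I^2\leq Ck^2\mathcal R+C\|Qf\|_{I^*}\|f'\|_{[-8,8]}\leq C'k^2\mathcal R.\qedhere
\]
\end{proof}

\subsection{A convergence lemma}

\begin{lemma}\label{strong}
Let $J_n$ be open intervals that eventually contain every compact set, and let $c>0$. Let $P_n$ be a selfadjoint extension in $L^2(J_n)$ of $-c\,\partial_y^2+U_n$, defined on $C_c^\infty(J_n)$. Assume that $U_n\to c_1y+c_2y^2$ locally uniformly, with $c_1\in\R$ and $c_2\geq0$, and that $|\omega_n\cap K|\to0$ for every compact $K$. Then, for $b\in C_c^\infty(\R)$, the norms $\|P_nb\|$ are bounded for large $n$, and $\int_0^T\|e^{-itP_n}b\|_{\omega_n}^2dt\to0$ for every $T>0$.
\end{lemma}

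\begin{proof}
Extend $P_n$ by $0$ on $L^2(\R\setminus J_n)$. The operator $P=-c\,\partial_y^2+c_1y+c_2y^2$ is essentially selfadjoint on $C_c^\infty(\R)$. For $v$ in this space, $P_nv\to Pv$, and hence
\[
\big((P_n-i)^{-1}-(P-i)^{-1}\big)(P-i)v=(P_n-i)^{-1}(P-P_n)v\to0.
\]
The resolvents thus converge strongly, and so do the unitary groups \cite[Theorem~VIII.21]{RS}. Since $\|g\|_{\omega_n}\to0$ for each fixed $g\in L^2(\R)$, the lemma follows by dominated convergence.
\end{proof}

\end{document}
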